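\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\bZ}{\mathbb Z}
\newcommand{\dl}{d^{\bullet}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\md}{mod}\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sub}{Sub}\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}\DeclareMathOperator{\id}{id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
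\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Light Cones and Skowro\'nski's Conjecture on Laura Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Skowro\'nski's conjecture that an artin algebra is laura whenever all but finitely many of its indecomposable modules have projective or injective dimension at most one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, $A$ denotes an artin algebra. In \cite{HRS}, Happel, Reiten and Smal\o{} characterize the quasi-tilted algebras by two properties: the global dimension is at most two, and every indecomposable module has projective or injective dimension at most one. They deduce from this a statement about paths of nonzero maps. Let $\cL_A$ consist of the indecomposables all of whose predecessors have projective dimension at most one, and $\cR_A$ of those all of whose successors have injective dimension at most one. Then $\ind A=\cL_A\cup\cR_A$. (The bound on the global dimension was removed in \cite{CL}.)

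Following Assem and Coelho \cite{AC03}, the algebra $A$ is called \emph{laura} if $\cL_A\cup\cR_A$ is cofinite in $\ind A$. Skowro\'nski showed in \cite{Sk03} that a connected algebra is laura if and only if it is quasi-tilted or generalized double tilted in the sense of \cite{RS}, so that these module categories are well understood. He then asked whether it suffices to know that almost all indecomposables have projective or injective dimension at most one.

That the answer is positive has become known as Skowro\'nski's conjecture (see \cite{Smith} and \cite[\S9]{MPS}). It has been confirmed for string algebras by Dionne \cite{Dionne} and for cycle-finite algebras by Skowyrski \cite{Skw}. The one-sided case, where the same dimension is bounded for almost all modules, is treated in \cite{AC94}. We prove the conjecture for all artin algebras, in a stronger form.

\begin{theorem}\label{thm:Intro}
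The following are equivalent for an artin algebra $A$.
\begin{enumerate}
\item $A$ is laura.
\item Almost all $X\in\ind A$ satisfy $\pd X\le1$ or $\id X\le 1$.
\item For some $c\in\bZ$, almost all $X\in\ind A$ satisfy $\Hom(DA,\tau^cX)=0$ or $\Hom(X,A)=0$.
\item Only finitely many indecomposables lie on a path from an injective module to a projective module.
\end{enumerate}
\end{theorem}

Statement (2) is the case $c=2$ of (3). The case $c=0$ shows that (4) can be tested on paths of length two; compare with \cite{SS}, where algebras without any path from an injective to a projective are characterized.

The work lies in deducing (4) from (3), and we do so in two steps. Write
$$\cU=\{X\in\ind A\mid \Hom(DA,X)\ne0\},\qquad \cV=\{X\in\ind A\mid \Hom(X,A)\neq 0\}.$$
In the first step (\S\ref{sec:Threads}) we show that (3) implies
$$\mbox{(F)\,: the set $\cU\cap\tau^c\cV$ is finite for \emph{every} $c\in\bZ$.}$$
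If it did not, we would find an infinite uniserial functor, which we call a thread. By comparing lengths along this thread we construct a split torsion pair separating the $\tau$-orbits of $\cU$ from those of $\cV$, and this gives a contradiction.

The second step (\S\ref{sec:Cones} and \S\ref{sec:Paths}) uses an idea of Berg and van Roosmalen \cite{BvR}. They measure the position of two objects in a derived category by the least power of $\tau$ which makes a path between them possible. This is the \emph{light cone distance}, and its level sets, the light cones, are hereditary sections which give rise to split $t$-structures (see also \cite{Ringel}). We carry this over to the left stable part of the Auslander-Reiten quiver.

In \S\ref{sec:Cones}, minimizing the light cone distance gives an infinite sectional path, along which the rank of the Grothendieck group is exceeded. As a result, the infinite radical contains no nonzero map from an injective to a component with a projective (Corollary \ref{cor:Radical}). In \S\ref{sec:Paths} we extend this from the injectives to all of $\cU$, by showing that a suitable co-light cone defines a split torsion pair. This leaves only paths of irreducible maps, and these pass through finitely many modules.

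\section{Conventions and Preliminaries}

\subsection{Conventions}

Theorem \ref{thm:Intro} can be checked block by block, so we assume that $A$ is connected. Let $R$ be its center. Modules are finitely generated right modules, and ``almost all'' means all but finitely many, up to isomorphism. We write $|X|$ for the length of a module $X$ and $[X]$ for its class in $K_0(A)$. Length over $R$ is denoted by $\ell$. For $\cW\subseteq\ind A$ and $k\in\bZ$, the set $\tau^k\cW$ consists of the nonzero modules $\tau^kX$ with $X\in\cW$.

A \emph{path in $\ind A$} is a sequence of nonzero maps between indecomposables. A \emph{path in $\Gamma_A$} is a sequence of arrows of the Auslander-Reiten quiver $\Gamma_A$, which is locally finite. Such a path is \emph{sectional} if it has no subpath $\tau Z\to Y\to Z$.

\subsection{Auslander-Reiten theory}

We use \cite{ARS} freely, in particular the formulas
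$$\Ext^1(X,Y)\cong D\overline{\Hom}(Y,\tau X)\cong D\underline{\Hom}(\tau^-Y,X).$$
For $X\in\ind A$, we have $\pd X\ge2$ if and only if $\tau X\in\cU$, and $\id X\geq 2$ if and only if $\tau^-X\in\cV$. Hence the first stable $\Hom$ above is an ordinary one if $\pd X\le1$, and so is the second if $\id Y\le 1$.

If $\pd X\le1$, then $\tau X=D\Ext^1(X,A)$. Thus the kernel $X$ of an epimorphism $Y\to Z$ with $\pd Y,\pd Z\le1$ satisfies
\begin{equation}\label{eq:tau}
\pd X\le 1\quad\mbox{and}\quad\tau X=\ker(\tau Y\to\tau Z).
\end{equation}

A torsion pair splits if its torsion class is closed under $\tau^-$, or if its torsion-free class is closed under $\tau$. The torsion-free class is then closed under predecessors in $\ind A$.

We will need the following results.

\begin{theorem}\label{thm:Known}
\begin{enumerate}
\item (Harada-Sai, see \cite{ARS}) A composition of $2^b-1$ nonisomorphisms between indecomposables of length at most $b$ is zero.
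\item \cite{IT} A composition of $n$ irreducible maps along a sectional path does not lie in $\rad^{n+1}$.
\item \cite{HPR} An infinite component of the stable Auslander-Reiten quiver containing a $\tau$-periodic module has the form $\bZ A_\infty/(\tau^r)$.
\item \cite{Sk94} If $\Sigma\subseteq\ind A$ satisfies $\Hom(X,\tau Y)=0$ for all $X,Y\in\Sigma$, then the cardinality of $\Sigma$ is at most the rank of $K_0(A)$.
\end{enumerate}
\end{theorem}

\subsection{Corays and the infinite radical}

By a \emph{coray} we mean an infinite path $\cdots\to Y_2\to Y_1\to Y_0$ in $\Gamma_A$ which visits each vertex finitely often. It need not be sectional. The next lemma is standard.

\begin{lemma}\label{lem:Coray}
Let $X,Y\in\ind A$.
\begin{enumerate}
\item If $\Hom(X,Y)\neq\rad^\infty(X,Y)$, there is a path from $X$ to $Y$ in $\Gamma_A$.
\item If $\rad^\infty(X,Y)\ne0$, there is a coray $(Y_t)$ with $Y_0=Y$ such that $\rad^\infty(X,Y_t)\ne0$ and $\Hom(Y_t,Y)\ne0$ for all $t$.
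\end{enumerate}
\end{lemma}

\begin{proof}
If $g:E\to Y$ is minimal right almost split, then $\rad^{n+1}(X,Y)=g\rad^n(X,E)$. This gives (1) by induction. Since these filtrations stabilize, also $\rad^\infty(X,Y)=g\rad^\infty(X,E)$. Iterating, we find irreducible maps $g_t:Y_t\to Y_{t-1}$ and maps $h_t\in\rad^\infty(X,Y_t)$ with $g_1\cdots g_th_t\ne0$. By Theorem \ref{thm:Known}(1), the $Y_t$ form a coray.
\end{proof}

\subsection{Finitely presented functors}

A \emph{functor} will be a finitely presented covariant $R$-linear functor $\md A\to\md R$; subfunctors are understood to be finitely generated. We recall some facts from \cite{AR}. Functors form an abelian category. For $X\in\ind A$ there is a simple functor $S_X$, with injective hull $D\Hom(-,X)$. We have $\Hom(F,D\Hom(-,X))\cong DF(X)$, and every functor $F$ embeds in a finite sum of such injectives. The length of $F$ is finite if and only if $\Supp F=\{X\in\ind A\mid F(X)\ne0\}$ is finite.

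Every functor has a resolution
\begin{equation}\label{eq:res}
0\to\Hom(N_2,-)\to\Hom(N_1,-)\to\Hom(N_0,-)\to F\to0 ,
\end{equation}
so that $\ell F$ is additive on almost all almost split sequences. If $F$ vanishes on projectives and injectives, it is defined on both stable categories. Then $F\tau$ and $F\tau^-$ are functors with the same lattice of subfunctors as $F$.

\begin{lemma}\label{lem:Cut}
Let $\Xi\subseteq\ind A$ be finite. Every functor has a finite filtration whose factors are simple or vanish on $\Xi$. Moreover, for $k\in\bZ$, each of $\tau^k\cU$ and $\tau^k\cV$ has a cofinite subset which avoids $\Xi$ and is the support of a functor.
\end{lemma}

\begin{proof}
Let $G\subseteq F$ be generated by a nonzero element of $F(X)$ with $X\in\Xi$. Then $G/\rad G$ is simple, and induction on $\sum_{X\in\Xi}\ell F(X)$ applies to $\rad G$ and $F/G$.

For the second statement, start with $\Hom(DA,-)$ or $D\Hom(-,A)$. Passing to the sum of the factors which vanish on projectives and injectives removes finitely many modules from the support, and allows us to compose with $\tau^{\pm1}$. Do this $|k|$ times, and then remove $\Xi$ in the same way.
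\end{proof}

\section{Threads and the condition (F)}\label{sec:Threads}

The main result of this section is Theorem \ref{thm:F}, which says that the finiteness of $\cU\cap\tau^c\cV$ does not depend on $c$. We first study the functors which would arise from a counterexample.

\subsection{Definition and existence of threads}

Let $G$ be a uniserial functor. We index its nonzero subfunctors $G_t$ by a linearly ordered set $\cT$, such that $s\le t$ means $G_s\supseteq G_t$. Each $G_t$ has a simple top $S_{X_t}$, and is thus generated by one element of $G(X_t)$. The set $\cT$ has two endpoints, given by $G$ and its socle. Every nonmaximal $t$ has a direct successor $t+1$, given by $\rad G_t$. Every nonminimal $t$ has a direct predecessor $t-1$, given by the socle of $G/G_t$.

\begin{definition}
A \emph{thread} is a uniserial functor $G$ of infinite length which vanishes on projectives and injectives, such that $\Supp G\cap\tau\Supp G=\emptyset$ and such that there are almost split sequences
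$$0\to X_t\to X_{t+1}\oplus\tau^-X_{t-1}\to\tau^-X_t\to0,\qquad 0\to\tau X_t\to X_{t-1}\oplus\tau X_{t+1}\to X_t\to0$$
whenever $t$ is not an endpoint.
\end{definition}

The name is borrowed from \cite{BvR}, where it denotes a linearly ordered part of a hereditary section.

\begin{proposition}\label{prop:Exist}
Let $F$ be a functor of infinite length with $\Supp F\cap\tau\Supp F=\emptyset$. Let $\Xi\subseteq\ind A$ be finite and $n\ge0$. Then $F$ has a subquotient $G$ vanishing on $\Xi$ such that $G\tau^i$ is a thread for $|i|\le n$.
\end{proposition}

\begin{proof}
The statements in this paragraph hold for almost all $Y\in\Supp F$. Additivity gives $\ell F(Y)=\ell F(E)$, where $E$ is the middle term of the almost split sequence starting or ending in $Y$. Hence $\ell F(Y)\geq\ell F(Y')$ for each neighbor $Y'\in\Supp F$, and by symmetry equality holds. So each of the two middle terms has exactly one summand in $\Supp F$, counted with multiplicity. Denote these by $Y^+$ and $Y^-$, with arrows $Y^-\to Y\to Y^+$. If $Y\to Z$ is an arrow with $F(Z)=0$, then additivity gives $F(\tau Z)\ne0$, so that $\tau Z=Y^-$. Together with the dual argument, this shows that the middle terms are $Y^+\oplus\tau^-Y^-$ and $Y^-\oplus\tau Y^+$.

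Enlarge $\Xi$ by the exceptions, and by all modules within $2n+4$ arrows of a projective or an injective. By Lemma \ref{lem:Cut}, some subquotient of infinite length vanishes on $\Xi$. Embedding it in a finite sum of indecomposable injective functors, we find a quotient $G$ of infinite length with a simple socle. It remains to show that $G$ is uniserial.

Otherwise there are incomparable subfunctors $H_1,H_2$ with simple tops. Their intersection $H$ contains the socle of $G$ and lies in $\rad H_1\cap\rad H_2$. Let $y\in H(Y)$ with $Y\in\Supp G$, and let $\pi:Y^-\to Y$ be irreducible. Then $y=\pi y_1=\pi y_2$ with $y_i\in H_i(Y^-)$. The element $y_1-y_2$ is killed by the left almost split map starting in $Y^-$, so it lies in the socle of $G$. Thus $y_1\in H(Y^-)$. We obtain $H=\rad H$, which is impossible since $H\neq0$.
\end{proof}

\begin{example}
Let $A$ be the path algebra of an acyclic quiver of type $\tilde A_2$, and let $X$ be a simple regular module in the tube of rank two. No indecomposable receives nonzero maps from both $X$ and $\tau X$, so the proposition applies to $F=\Hom(X,-)$.
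\end{example}

\subsection{Lengths along a thread}

Let $G$ be a thread and $s\le t$. A \emph{link} $X_s\to X_t$ is a map which carries a generator of $G_s$ to a generator of $G_t$. A link exists for any choice of these two generators. When composing links we always choose the generators to match, so that the composition is a link. If $t$ is not an endpoint, an irreducible map $X_t\to X_{t+1}$ carries every generator of $G_t$ to one of $G_{t+1}$.

\begin{lemma}\label{lem:Short}
\begin{enumerate}
\item For each $b$, only finitely many $t\in\cT$ satisfy $|X_t|\le b$.
\item If a map is not annihilated by $G_s/\rad G_t$, then its image has length at least $\min\{|X_u|\mid s\le u\le t\}$. In particular, a link $X_s\to X_t$ is injective if this minimum is attained at $s$, and surjective if it is attained at $t$.
\item On every interval of $\cT$, the minimum of $|X_u|$ is attained only once.
\end{enumerate}
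\end{lemma}

\begin{proof}
A link $X_s\to X_t$ with $s<t$ is not invertible, so (1) follows from Theorem \ref{thm:Known}(1). In (2), the functor $G_s/\rad G_t$ does not vanish on the image, which therefore has a summand $X_u$ with $s\le u\le t$. Finally, a link between two minima would be invertible by (2).
\end{proof}

The next lemma uses Auslander's description of exact sequences in terms of almost split sequences \cite{Aus}. The interval between two elements of $\cT$ may be infinite, so it does not follow by induction.

\begin{lemma}\label{lem:Parallel}
The class $[X_t]-[\tau^-X_{t-1}]$ is the same for all nonminimal $t\in\cT$.
\end{lemma}

\begin{proof}
For $Y\in\ind A$ with minimal right almost split map $E\to Y$, and for a functor $F$, put
$$\delta_Y(F)=\bigl(\ell F(Y)-\ell F(E)+\ell F(\tau Y)\bigr)/\ell S_Y(Y).$$
Then $\delta_Y(\Hom(N,-))$ is the multiplicity of $Y$ in $N$. So $\delta_Y(F)$ is the coefficient of $Y$ in the formal sum $N_0-N_1+N_2$ given by (\ref{eq:res}).

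Let $F=G_s/G_t$, where $s<t$ are nonminimal. On each module we have $\ell F=\sum_{s\le u<t}\ell S_{X_u}$, with finitely many nonzero terms. Hence, coefficient by coefficient,
$$N_0-N_1+N_2=\sum_{s\le u<t}\bigl(X_u-X_{u+1}+\tau^-X_u-\tau^-X_{u-1}\bigr).$$
Since $u\mapsto u+1$ is a bijection $[s,t[\;\to\;]s,t]$, the right hand side is $X_s-X_t+\tau^-X_{t-1}-\tau^-X_{s-1}$. The left hand side is zero in $K_0(A)$ because $F$ vanishes on injectives.
\end{proof}

\subsection{Threads of small homological dimension}

This subsection contains the proof of the following proposition.

\begin{proposition}\label{prop:Thread}
Let $j\in\bZ$, and let $G$ be a functor such that $G\tau^i$ is a thread for $|i|\le|j|+1$. Assume that $\pd X_t\le1$ and $\id\tau^jX_t\le1$ for all $t\in\cT$. Then no $\tau$-orbit meets both $\cU$ and $\cV$.
\end{proposition}

By Lemma \ref{lem:Parallel}, the class $[\tau^iX_{t+i}]-[X_t]$ does not depend on $t$, for $|i|\le|j|+1$ and away from the endpoints. Comparisons of lengths are thus the same in all of these threads. We write $X'_t=\tau X_{t+1}$. The modules $D\tau^jX_{t+j}$ form a thread over $A^{\mathrm{op}}$, in reversed order, and have projective dimension at most one. Dual arguments below refer to this thread.

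For $c\in\cT$, let $a=a(c)$ be the largest element below $c$ with $|X_a|<|X_c|$, and let $b=b(c)$ be the smallest such element above $c$. By Lemma \ref{lem:Short}, both exist for almost all $c$, and $|X_a|\ne|X_b|$. Let $p(c)\in\{a,b\}$ be the index of the longer module.

A given $e\in\cT$ lies in $[a(c),b(c)]$ for only finitely many $c$. Indeed, one of $e-1,e,e+1$ then lies in $]a(c),b(c)[$, and this bounds $|X_c|$. We call $c$ \emph{regular} if $a(c)$ and $b(c)$ exist and are more than $|j|+2$ steps away from the endpoints. Almost all $c$ are regular.

\begin{lemma}\label{lem:Step}
Let $c$ be regular.
\begin{enumerate}
\item There is a simple module $S(c)$ with $[X_c]=[X_{p(c)}]+[S(c)]$.
\item The kernel of a composition of links $X_{a+1}\to X_c\to X_b$ is projective, has class $[X_{a+1}]-[X_b]$, and maps onto $S(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By duality we may assume that $p(c)=b$. Take a link $\psi:X_{a+1}\to X_b$ and an irreducible map $\pi:X'_{b-1}\to X'_b$. Since $|X'_{b-1}|>|X'_b|$, there is a simple submodule $S\subseteq\ker\pi$. The link $\pi\circ\tau\psi:X'_a\to X'_b$ is injective by Lemma \ref{lem:Short}, so the inclusion of $S$ in $X'_{b-1}=\tau X_b$ does not factor through $\tau\psi$. By the Auslander-Reiten formula, $\Ext^1(\psi,S)$ is not injective. We thus find a nonsplit sequence
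$$0\to S\to Z\to X_b\to0$$
such that $\psi$ factors through $Z$.

For some indecomposable summand $Z_1$ of $Z$, the map $Z_1\to X_b$ is not annihilated by $G_{a+1}/\rad G_b$. It is surjective by Lemma \ref{lem:Short}, and it is not invertible. Hence $|Z_1|=|X_b|+1$, and $Z_1\cong X_u$ with $a<u<b$. It follows that $|X_c|=|X_b|+1$. A link $X_c\to X_b$ is surjective, and its kernel is the required simple module.

(2) Both links are surjective. Let $\psi$ be their composition and $P=\ker\psi$. The link $\tau\psi:X'_a\to X'_{b-1}$ is injective, so $\tau P=0$ by (\ref{eq:tau}). Thus $P$ is projective, and it maps onto $K=\ker(X_c\to X_b)$. If $p(c)=b$, then $K\cong S(c)$. If $p(c)=a$, a link $X_a\to X_c$ is injective with cokernel $S(c)$, while the composition $X_a\to X_c\to X_b$ is surjective. So $K$ maps onto $S(c)$.
\end{proof}

\begin{lemma}\label{lem:AllSimples}
Every simple module is isomorphic to $S(c)$ for infinitely many regular $c$.
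\end{lemma}

\begin{proof}
There are finitely many simple modules, so at least one has this property. Let $S$ be any simple module which has it, and suppose that $S'$ does not.

Choose $n$ such that every $c$ with $|X_c|>n$ is regular and satisfies $S(c)\not\cong S'$. The finitely many $t$ with $|X_t|\le n$ cut $\cT$ into intervals. If $c$ lies in such an interval and is not its shortest member, then $p(c)$ lies in the same interval. By Lemma \ref{lem:Step}(1) and induction on the length, the multiplicity of $S'$ in $X_t$ is constant on each interval.

Choose $c$ with $S(c)\cong S$ such that $[a(c),b(c)]$ lies in one interval. By Lemma \ref{lem:Step}(2), the module $S'$ does not occur in the projective cover of $S$. Dually, it does not occur in the injective hull of $S$. As this holds for all such $S$ and $S'$, it contradicts the connectedness of $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Thread}]
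Call a map $\varphi$ \emph{$Y$-injective} if $\Hom(Y,\ker\varphi)=0$. Let $\cN$ be the class of all modules $Y$ such that, for almost all $t$, every irreducible map $X_t\to X_{t+1}$ is $Y$-injective. This is a torsion class.

Every irreducible map $X_t\to X_{t+1}$ or $X'_t\to X'_{t+1}$ is part of an almost split sequence
$$0\to X'_t\to X_t\oplus X'_{t+1}\to X_{t+1}\to0,$$
in which the two maps of these forms have isomorphic kernels. So $\cN$ can equally be defined using the modules $\tau X_t$. As $\Hom(DA,\tau X_t)=0$, we have $DA\in\cN$.

Let $Y\in\cN$, and let $[s,t]$ be an interval avoiding the endpoints and the exceptional indices of $Y$. We claim that there is a $Y$-injective link $X_s\to X_t$, for any given generator of $G_s$. We use induction on the number of $u\in[s,t]$ with $|X_u|\le|X_s|$. Let $m$ be the shortest member of $[s,t]$. If $m=s$, every link is injective. Otherwise, compose a $Y$-injective link $X_s\to X_{m-1}$ with an irreducible map $X_{m-1}\to X_m$ and a link $X_m\to X_t$, the last being injective. This proves the claim. The same holds for the modules $\tau X_t$.

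Let $S$ be simple. By Lemma \ref{lem:AllSimples} we can write $S\cong S(c)$, where $[a,b]$ avoids the exceptional indices of $Y$ for both threads. Applying Lemma \ref{lem:Step}(2) to $Y$-injective links, we see that $Y$ has no nonzero map to the projective cover of $S$. Hence
$$\Hom(Y,A)=0.$$
If $p(c)=b$, then $S$ is the kernel of an epimorphism $X_c\to X_b$, so $\pd S\le1$. If $p(c)=a$, choose a link $\varphi:X_a\to X_c$ such that $\tau\varphi$ is $Y$-injective. Then $\varphi$ is injective with cokernel $S$, and $\Ext^1(\varphi,Y)\cong D\Hom(Y,\tau\varphi)$ is surjective. In both cases $\Ext^2(S,Y)=0$. Hence $\id Y\le1$, that is,
$$\Hom(\tau^-Y,A)=0.$$

For any indecomposable $Z$ with $\Hom(Z,A)=0$, the translation gives isomorphisms $\Hom(Z,X_t)\cong\Hom(\tau Z,\tau X_t)$, natural in $X_t$. So $Z\in\cN$ if and only if $\tau Z\in\cN$. By the two displayed equalities, $\cN$ is closed under $\tau$ and $\tau^-$. In particular its torsion pair splits, and $DA\in\cN$ implies $\cU\subseteq\cN$. Thus $\cN$ contains every $\tau$-orbit which meets $\cU$, and it contains no module of $\cV$.
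\end{proof}

\subsection{The condition (F)}

\begin{theorem}\label{thm:F}
If $\cU\cap\tau^c\cV$ is finite for one $c\in\bZ$, then $A$ satisfies \emph{(F)}.
\end{theorem}

\begin{proof}
It suffices to pass from $c$ to $c\pm1$. Let $(\cA,\cB)$ be either $(\cU,\tau^{c+1}\cV)$ or $(\cV,\tau^{1-c}\cU)$. In both cases $\cA\cap\tau^-\cB$ is finite, and we have to show that $\cS=\cA\cap\cB$ is finite. Assume that it is not. We have $\cA=\Supp\alpha$, where $\alpha$ is the half exact functor $\Hom(DA,-)$ or $D\Hom(-,A)$. For almost all $X\in\cS$ there is an almost split sequence $0\to X\to E\to\tau^-X\to0$ with
\begin{equation}\label{eq:flow}
\alpha(\tau^-X)=0\quad\mbox{and}\quad\ell\alpha(X)=\ell\alpha(E).
\end{equation}

Regard $\cS$ as a full subquiver of $\Gamma_A$. We first reduce to the case where no finite subset of $\cS$ has paths, within $\cS$, to all of $\cS$. If there is such a subset, K\"onig's lemma gives a path $X_0\to X_1\to\cdots$ of distinct modules in $\cS$. By (\ref{eq:flow}), the sequence $\ell\alpha(X_i)$ is eventually constant, and then $X_{i+1}$ is the only direct successor of $X_i$ in $\cS$. So the opposite quiver of $\cS$ has the desired property. Replacing $A$ by $A^{\mathrm{op}}$ preserves the hypothesis and replaces $\cS$ by the dual of a $\tau$-shift of $\cS$, which is this opposite quiver.

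By Lemma \ref{lem:Cut} there is a functor $\beta$, whose support is cofinite in $\cB$, which vanishes on injectives and on $\tau\cA$. It is generated by its values on finitely many indecomposables. Choose $X\in\cS\cap\Supp\beta$ satisfying (\ref{eq:flow}) which cannot be reached from any of these by a path in $\cS$. Let $F$ be the image of a nonzero map $\beta\to D\Hom(-,X)$.

We claim that $\Supp F\subseteq\cS$. Since $F$ vanishes on injectives, it is contained in $D\overline{\Hom}(-,X)\cong\Ext^1(\tau^-X,-)$. For $Y\in\Supp F$, a nonzero element of $F(Y)$ is thus a nonsplit sequence
$$0\to Y\to Z\to\tau^-X\to0.$$
By (\ref{eq:flow}) there is an irreducible map $X'\to\tau^-X$ with $X'\in\cA$. The induced map from $F$ to $\Ext^1(X',-)\subseteq D\Hom(-,\tau X')$ is zero, because $F(\tau X')=0$. So the irreducible map factors through $Z\to\tau^-X$, and $X'$ is a summand of $Z$. Now $\alpha(Z)\ne0=\alpha(\tau^-X)$ gives $\alpha(Y)\ne0$, which proves the claim. It follows that $\Supp F\cap\tau\Supp F=\emptyset$.

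There is a map $Y\to X$, not annihilated by $F$, where $Y$ is one of the indecomposables generating $\beta$. Factor it repeatedly through right almost split maps, each time keeping a term not annihilated by $F$. This traces a path in $\Supp F$ backwards from $X$, which never reaches $Y$ by the choice of $X$. By Theorem \ref{thm:Known}(1), the support of $F$ is infinite.

There are integers $p,q$ with $\tau^pY\in\cU$ and $\tau^qY\in\cV$ for all $Y\in\cS$. By hypothesis, almost all $Y\in\cS$ satisfy $\tau^{q+c}Y\notin\cU$ and $\tau^{p-c}Y\notin\cV$, and hence
$$\pd\tau^{q+c-1}Y\le1\quad\mbox{and}\quad\id\tau^{p-c+1}Y\le1.$$
By Proposition \ref{prop:Exist}, a $\tau$-shift of a subquotient of $F$ satisfies the assumptions of Proposition \ref{prop:Thread}. But the $\tau$-orbit of a module in $\cS$ meets both $\cU$ and $\cV$, a contradiction.
\end{proof}

\section{Light Cone Distance in Left Stable Components}\label{sec:Cones}

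From here until the proof of the main theorem, we assume that $A$ satisfies (F). This condition is self-dual. Let $\cW$ be $\cU$ or $\cV$. We say that a set of indecomposables is \emph{near $\cW$} if it is contained in $\bigcup_{|i|\le s}\tau^i\cW$ for some $s$. By (F), a set which is near both $\cU$ and $\cV$ is finite.

\subsection{Light cone distance}

An indecomposable $X$ is \emph{left stable} if $\tau^nX\ne0$ for all $n\ge0$. As in \cite{Liu93}, a \emph{left stable component} is a connected component $\Gamma$ of the full subquiver of $\Gamma_A$ formed by these modules; we only consider those containing an arrow. Right stable components are defined dually.

Write $X\le Y$ if there is a path from $X$ to $Y$ in $\Gamma$. An arrow $Y\to X$ in $\Gamma$ gives arrows $\tau Y\to\tau X\to Y$. Hence $\Gamma$ is closed under $\tau$, we have $\tau X\le X$, and $\tau$ preserves $\le$. For the same reason, the \emph{light cone distance}
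$$\dl(X,Y)=\min\{n\ge0\mid\tau^nX\le Y\}$$
is finite for all $X,Y\in\Gamma$, and it satisfies the triangle inequality. This is the distance of \cite{BvR}, computed with irreducible maps and truncated at zero since $\tau$ need not be invertible on $\Gamma$.

\begin{lemma}\label{lem:Cycles}
\begin{enumerate}
\item If $X$ lies on an oriented cycle in $\Gamma$, then $X\le Y$ for all $Y\in\Gamma$.
\item If $\Gamma$ has no oriented cycles, then $\{Z\mid X\le Z\le Y\}$ is finite for all $X,Y\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a path from $X$ to $Y$ contains $\tau Z\to Z'\to Z$, then applying $\tau$ to the part starting in $Z$ gives a path from $X$ to $\tau Y$ which is two arrows shorter.

By Theorem \ref{thm:Known}(1,2), a cycle traversed often enough is not sectional. In case (1) we thus find $X\le\tau X$, so $X\le\tau^nX\le Y$ for $n=\dl(X,Y)$.

In case (2), we have $X\le\tau^nY$ for only finitely many $n\geq 0$. By Theorem \ref{thm:Known}(2), the sectional paths between two given modules have bounded length. Repeated shortening now bounds the length of all paths from $X$ to $Y$.
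\end{proof}

A \emph{gate} is a left stable module with an arrow to a projective. There are finitely many gates. They are submodules of projectives, and so lie in $\cV$.

\begin{lemma}\label{lem:Gates}
\begin{enumerate}
\item If a left stable module $Y$ has a neighbor $Z$ which is not left stable, then $\tau^kY$ is a gate for some $k\ge0$. For an arrow $Z\to Y$, one can take $k\ge1$.
\item If $\Gamma$ has gates and none of them lies on an oriented cycle in $\Gamma$, then $\Gamma$ has a gate all of whose predecessors in $\Gamma_A$ lie in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau^kZ$ be projective. An arrow $Y\to Z$ gives an arrow $\tau^kY\to\tau^kZ$, and an arrow $Z\to Y$ gives an arrow $\tau^{k+1}Y\to\tau^kZ$. For (2), take a gate which is minimal for $\le$ and apply (1).
\end{proof}

\begin{lemma}\label{lem:Transfer}
Let $\cW$ be $\cU$ or $\cV$.
\begin{enumerate}
\item If a summand of the middle term of an almost split sequence lies in $\cW$, then so does one of the end terms.
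\item If $\Gamma$ has a path of length $n$ from $X\in\cW$ to $Y$, then $\tau^iY\in\cW$ for some $0\le i\le n$.
\item If a component of $\Gamma_A$ meets $\cW$, then so does each of its $\tau$-orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the left exactness of $\Hom$, and (2) follows by induction. For (3), let $Y$ be a neighbor of $X\in\cW$. By (1), the orbit of $Y$ meets $\cW$, except possibly for an arrow $X\to Y$ with $Y$ projective or an arrow $Y\to X$ with $Y$ injective. These maps are injective and surjective, respectively, so in both cases $Y\in\cW$.
\end{proof}

\begin{lemma}\label{lem:Past}
Let $(U_t)$ be a coray in $\Gamma$ which is near $\cU$. For large $t$, no module $X\le U_t$ lies in $\cV$. The same holds with $\cU$ and $\cV$ interchanged.
\end{lemma}

\begin{proof}
By (F) we may assume that no $U_t$ lies in $\cV$. If $X\le U_t$ lies in $\cV$, then $\tau^kU_t\in\cV$ for some $k\ge1$. This module occurs in the middle of the almost split sequence ending in $\tau^{k-1}U_{t+1}$. So $\tau^{k'}U_{t+1}\in\cV$ for some $k'$ with $1\le k'\le k$. By induction, a tail of the coray is near $\cV$, contradicting (F).
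\end{proof}

\subsection{A criterion for injective dimension one}

\begin{lemma}\label{lem:Rank}
Let $V$ and $Z$ be left stable modules with $\id Z\le1$. Assume that, for all $i\ge1$, the modules $\tau^iV$ and $\tau^iZ$ have injective dimension at most one and do not lie in $\cU$. If $\tau^kV$ is a quotient of $\tau^kZ$ for infinitely many $k\geq0$, then $\id V\le1$.
\end{lemma}

\begin{proof}
Suppose that $\Ext^2(S,V)\ne0$ for a module $S$. Define complexes by $N_0=S$ and $N_{k+1}=N_k\otimes_A^{\mathbf L}DA[-1]$. If $\id Y\le1$ and $\Hom(DA,Y)=0$, then $\RHom(DA,Y)\cong\tau^-Y[-1]$.

Let $X$ be one of the modules $\tau^jV$ or $\tau^jZ$ with $j\ge0$, and let $k\ge1$. By adjunction, $\Hom(N_k,\tau^kX[i])\cong\Ext^i(S,X)$. Since $\id\tau^kX\le1$, the universal coefficient sequence reads
$$0\to\Ext^1(H^{1-i}N_k,\tau^kX)\to\Ext^i(S,X)\to\Hom(H^{-i}N_k,\tau^kX)\to0.$$
Put $B=H^{-1}N_k$ and $C=H^{-2}N_k$. If $\id X\le1$, the cases $i=2,3$ give
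\begin{equation}\label{eq:orth}
\Ext^1(B\oplus C,\tau^kX)=0=\Hom(C,\tau^kX).
\end{equation}

Now let $k$ be such that $\tau^{k-1}V$ is a quotient of $\tau^{k-1}Z$. By (\ref{eq:orth}) and the Auslander-Reiten formula, $\Hom(\tau^{k-1}Z,B\oplus C)=0$. Then $\Hom(\tau^{k-1}V,B\oplus C)=0$ as well, so $\Ext^1(B\oplus C,\tau^kV)=0$. The sequence above, for $X=V$ and $i=2$, yields $\Hom(C,\tau^kV)\ne0$.

For a module $Y$ with injective resolution $0\to Y\to I^0\to I^1\to0$, the number
$$\theta_k(Y)=\ell\Hom(C,Y)-\ell\Ext^1(C,Y)=\ell\Hom(C,I^0)-\ell\Hom(C,I^1)$$
depends linearly on the class of $I^0-I^1$ in the split Grothendieck group of $\add DA$. We have shown that $\theta_k(\tau^kV)>0$, whereas $\theta_k(\tau^jV)=0$ for $j>k$ by (\ref{eq:orth}). As this holds for infinitely many $k$, we obtain infinitely many linearly independent elements in a group of finite rank.
\end{proof}

\subsection{Corays near $\cU$}

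The following proposition is the main result of this section. Its proof minimizes the light cone distance twice.

\begin{proposition}\label{prop:NoCoray}
A component of $\Gamma_A$ which meets $\cV$ contains no coray of left stable modules near $\cU$.
\end{proposition}

\begin{proof}
Let $(U_t)$ be such a coray. After passing to a tail and applying a power of $\tau^-$, we may assume that for each $t$ there is an $i\ge0$ with $\tau^iU_t\in\cU$. Let $\Gamma$ be the left stable component containing the coray. By Lemma \ref{lem:Past}, we may assume that
\begin{equation}\label{eq:pastU}
X\le U_0\ \Rightarrow\ X\notin\cV.
\end{equation}
By Lemma \ref{lem:Cycles}(1), no module of $\cV$ lies on an oriented cycle in $\Gamma$. So there is an $X\in\cV\cap\Gamma$ all of whose predecessors in $\Gamma_A$ lie in $\Gamma$. Indeed, this is clear if $\Gamma$ is a component of $\Gamma_A$, and otherwise it follows from Lemma \ref{lem:Gates}.

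The right almost split maps ending in these predecessors are surjective. Starting from a nonzero map $X\to A$, we thus find an infinite path ending in $X$ along which all compositions to $A$ are nonzero. This is a coray in $\cV\cap\Gamma$. By Lemma \ref{lem:Past}, it contains a module $V_0$ such that
\begin{equation}\label{eq:pastV}
X\le V_0\ \Rightarrow\ X\notin\cU.
\end{equation}

Choose $V\in\cV$ with $V\le V_0$ such that $\dl(V,U_0)$ is minimal. This distance is positive by (\ref{eq:pastU}). For $X\le V$ we have $\dl(\tau X,U_0)<\dl(V,U_0)$, and thus
\begin{equation}\label{eq:min}
X\le V\ \Rightarrow\ \tau X\notin\cV.
\end{equation}

The sequence $\dl(U_t,V)$ is nonincreasing, and it is positive by (\ref{eq:pastV}). Let $j$ be its minimum. Joining a tail of $(\tau^jU_t)$ to $V$, we obtain a path
$$\cdots\to Y_2\to Y_1\to Y_0=V$$
in $\Gamma$. It contains no injectives, by (\ref{eq:pastV}). If $Y_{i+2}=\tau Y_i$ for some $i$, then applying $\tau^-$ to the part ending in $Y_{i+2}$ would give $\tau^{j-1}U_t\le V$ for large $t$. So the path is sectional. By (\ref{eq:pastU}) there is a largest $m$ with $Y_m\in\cV$.

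Neighbors have different lengths, so $|Y_{i+1}|>|Y_i|$ for infinitely many $i>m$. We move these inequalities along the path as in \cite{Liu92}. The modules $Y_{i+1}$ and $\tau Y_{i-1}$ are distinct summands of the middle term of the almost split sequence ending in $Y_i$, whence
$$|\tau Y_i|-|\tau Y_{i-1}|\ge|Y_{i+1}|-|Y_i|>0.$$
Iterating gives $|\tau^{i-m}Y_{m+1}|>|\tau^{i-m}Y_m|$. Thus an irreducible map $\tau^kY_{m+1}\to\tau^kY_m$ is surjective for infinitely many $k$.

By (\ref{eq:pastV}), (\ref{eq:min}) and $Y_{m+1}\notin\cV$, Lemma \ref{lem:Rank} applies with $\tau Y_m$ and $\tau Y_{m+1}$ in the roles of $V$ and $Z$. It gives $\id\tau Y_m\le1$, which contradicts $Y_m\in\cV$.
\end{proof}

Let $\cC$ be the class of modules $Y$ for which $\{X\in\ind A\mid\Hom(X,Y)\ne0\}$ is near $\cV$. Dually, let $\cD$ be the class of modules $X$ for which $\{Y\in\ind A\mid\Hom(X,Y)\neq0\}$ is near $\cU$. We propagate these properties along almost split sequences, as Auslander and Smal\o{} do in \cite{AS} for the finiteness of such sets.

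\begin{lemma}\label{lem:CD}
The class $\cC$ contains $A$ and is closed under submodules, extensions and $\tau^-$. If $Y\in\cC$ is indecomposable and $\tau Y\notin\cU$, then $\tau Y\in\cC$. The dual statements hold for $\cD$.
\end{lemma}

\begin{proof}
Only the translations need an argument. Let $X$ be indecomposable. A nonzero map $X\to\tau^-Y$ either factors through a projective, so that $X\in\cV$, or induces a nonzero map $\tau X\to Y$. If $\tau Y\notin\cU$, a nonzero map $X\to\tau Y$ does not factor through an injective, and so induces a nonzero map $\tau^-X\to Y$.
\end{proof}

In particular, $\cC$ contains all gates and all indecomposables which are not left stable.

\begin{corollary}\label{cor:Radical}
Let $X,Y\in\ind A$. Then $\rad^\infty(X,Y)=0$ in each of the following cases:
\begin{enumerate}
\item $X\in\cD$, and the component of $\Gamma_A$ containing $Y$ meets $\cV$,
\item $Y\in\cC$, and the component of $\Gamma_A$ containing $X$ meets $\cU$.
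\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:Coray}(2) and (F), we have $\rad^\infty(\cD,\cC)=0$. Suppose that (1) fails, and take a coray $(Y_t)$ as in Lemma \ref{lem:Coray}(2). It is near $\cU$. No $Y_t$ lies in $\cC$, so all $Y_t$ are left stable. This contradicts Proposition \ref{prop:NoCoray}. Case (2) is dual.
\end{proof}

\section{Paths from Injectives to Projectives}\label{sec:Paths}

We continue to assume (F). We first treat paths in $\Gamma_A$, and then use co-light cones to exclude paths passing through the infinite radical.

\subsection{Paths in the Auslander-Reiten quiver}

\begin{lemma}\label{lem:Acyclic}
In a component of $\Gamma_A$ containing both a projective and an injective, no infinite left or right stable component has an oriented cycle.
\end{lemma}

\begin{proof}
By duality, we need only consider an infinite left stable component $\Gamma$. By Lemma \ref{lem:Transfer}(3), the $\tau$-orbit of each of its modules meets both $\cU$ and $\cV$.

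A left stable neighbor of a periodic module is periodic, since $\Gamma_A$ is locally finite. So if $\Gamma$ contains a periodic module, then it is a component of the stable quiver, and all of its modules have the same period by Theorem \ref{thm:Known}(3). It is then near both $\cU$ and $\cV$, contradicting (F). Thus $\Gamma$ has no periodic modules.

Suppose that $\Gamma$ has an oriented cycle. We can always shift this cycle by $\tau$, and we can shift it by $\tau^-$ unless it contains an injective. Hence some $U\in\cU$ lies on an oriented cycle in $\Gamma$, and $U\le\tau U$ by Lemma \ref{lem:Cycles}(1). Apply Lemma \ref{lem:Transfer}(2) to the $\tau$-shifts of a fixed path from $U$ to $\tau U$. We find that $\tau^iU\in\cU$ for an infinite set of $i\geq 0$ with bounded gaps. By Lemma \ref{lem:Transfer}(1), a coray
$$\cdots\to\tau^2U\to\tau Y\to\tau U\to Y\to U$$
in $\Gamma$ is then near $\cU$. This contradicts Proposition \ref{prop:NoCoray}.
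\end{proof}

\begin{proposition}\label{prop:Finite}
Only finitely many modules lie on a path in $\Gamma_A$ from an injective to a projective.
\end{proposition}

\begin{proof}
Call a module \emph{reachable} if there is a path in $\Gamma_A$ from an injective to it. If the statement fails, K\"onig's lemma gives a coray $(Y_t)$ of distinct reachable modules ending in a projective. Lemma \ref{lem:Acyclic} applies to the component of $\Gamma_A$ containing it.

Let $\Gamma$ be an infinite left stable component within this component, and let $Y\in\Gamma$. We claim that only finitely many $X\le Y$ are reachable. A path from an injective to $X$ either lies in $\Gamma$ or enters $\Gamma$ for a last time. By Lemma \ref{lem:Gates}(1), there is thus a $B\in\Gamma$ with $B\le X$ which is injective or a gate. There are finitely many such $B$, and the claim follows from Lemma \ref{lem:Cycles}(2).

Let $I$ be a left stable injective. By Lemma \ref{lem:Gates}(1), the modules $\tau^mI$ with $m$ large have only left stable neighbors, so they lie in one infinite left stable component. By the claim, only finitely many of them occur in the coray. The other injectives have finite orbits. Hence a tail of the coray lies in an infinite right stable component.

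If this tail met the orbit of a projective infinitely often, there would be $t<t'$ and $i>0$ with $Y_{t'}=\tau^{-i}Y_t$. This would give an oriented cycle in the right stable component, contradicting Lemma \ref{lem:Acyclic}. So a tail of the coray is left stable, and this contradicts the claim.
\end{proof}

\subsection{Co-light cones}

The following lemma is a form of the tilting argument behind the criterion of Liu and Skowro\'nski \cite{Liu93b,Sk93}. It replaces the passage from hereditary sections to split $t$-structures in \cite{BvR}. We write $\Sub T$ for the class of submodules of modules in $\add T$.

\begin{lemma}\label{lem:Slice}
Let $\Sigma$ be a finite set of indecomposables which are neither projective nor injective, and let $T$ be their direct sum. Assume that $\pd T\le1$ and $\Hom(T,\tau T)=0$. Assume further that every arrow starting in $\Sigma$ ends in $\Sigma\cup\tau^-\Sigma$, and that every arrow starting in $\tau\Sigma$ ends in $\tau\Sigma\cup\Sigma$. Then $\Sub T$ is closed under predecessors in $\ind A$.
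\end{lemma}

\begin{proof}
Factoring repeatedly through left almost split maps, and using that $\rad\End T$ is nilpotent, we see that every map from $T$ to an indecomposable outside $\Sigma$ factors through $\add\tau^-T$. In the same way, the injective hull of $\tau T$ factors through $\add T$, so that $\tau T\in\Sub T$.

Let $X\in\Sub T$, and let $0\to X\to T^0\to C\to0$ be given by a left $\add T$-approximation. Since $\Ext^1(T,T)=0$, we have $\Ext^1(C,T)=0$, that is, $\underline{\Hom}(\tau^-T,C)=0$. Suppose that $C$ has an indecomposable summand $C'\notin\Sigma$. Then $T^0\to C'$ gives an epimorphism $(\tau^-T)^n\to C'$. It factors through the projective cover of $C'$, which is therefore a summand of $(\tau^-T)^n$. This is impossible, so $C\in\add T$.

As $\pd T\le1$, it follows that $\Ext^1(X,T)=0$. So $\Sub T$ is closed under extensions and is a torsion-free class. By (\ref{eq:tau}) we have $\tau X\subseteq\tau T^0\in\Sub T$, and the torsion pair splits.
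\end{proof}

\begin{proposition}\label{prop:Radical}
Let $U\in\cU$, and let $Y$ lie in a component of $\Gamma_A$ containing a projective. Then $\rad^\infty(U,Y)=0$.
\end{proposition}

\begin{proof}
Otherwise there is a coray $(Y_t)$ ending in $Y$ with $\rad^\infty(U,Y_t)\ne0$. By Corollary \ref{cor:Radical}(2), no $Y_t$ lies in $\cC$. So the coray lies in an infinite left stable component $\Gamma$, which has a gate by Lemma \ref{lem:Gates}(1).

Let $X\in\Gamma$ be any gate, and suppose that $\tau^iX\notin\cU$ for all $i\ge1$. By Lemma \ref{lem:CD} we have $\tau^iX\in\cC$ for all $i\ge0$. Since $\cC$ is closed under extensions, summands and $\tau^-$, this property passes to the neighbors of $X$ in $\Gamma$. We would obtain $\Gamma\subseteq\cC$, which is false.

Thus $\tau^iX\in\cU$ for some $i\geq1$. By Corollary \ref{cor:Radical}(1) and Lemma \ref{lem:Coray}(1), there is a path in $\Gamma_A$ from an injective $I$ to $\tau^iX$. Now Lemma \ref{lem:Acyclic} shows that $\Gamma$ has no oriented cycles. We may therefore take $X$ as in Lemma \ref{lem:Gates}(2). Then $I$ and all of its predecessors in $\Gamma_A$ lie in $\Gamma$. They also lie in $\cD$, which contains $I$ and is closed under $\tau$, extensions and summands.

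Let $m$ be larger than $\dl(I,I')$ for every injective $I'\in\Gamma$, and put $J=\tau^mI$. Since $\Gamma$ has no oriented cycles, no $Z\le J$ is injective. By Corollary \ref{cor:Radical}(1), no $Z\le J$ lies in $\cU$. We can thus apply $\tau^-$ to every path ending in $\tau^iJ$, for $i\ge0$, and find
\begin{equation}\label{eq:cone}
\{Z\mid Z\le\tau^iJ\}=\tau\{Z\mid Z\le\tau^{i-1}J\}.
\end{equation}

Consider the co-light cone centered on $J$,
$$\Sigma=\{Z\in\Gamma\mid Z\le J\mbox{ and }Z\not\le\tau J\}.$$
It contains $J$, and by (\ref{eq:cone}) the set $\tau^i\Sigma$ is the co-light cone centered on $\tau^iJ$. Let $Z,Z'\in\Sigma$. As $Z\in\cD$, Corollary \ref{cor:Radical}(1) shows that a nonzero map $Z\to\tau Z'$ would give $Z\le\tau Z'\le\tau J$. Hence $\Hom(Z,\tau Z')=0$, and $\Sigma$ is finite by Theorem \ref{thm:Known}(4). Its direct sum $T$ satisfies $\Hom(DA,T\oplus\tau T)=0$, so $\pd T\le1$.

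Let $Z\to Z'$ be an arrow with $Z\in\Sigma$. There is an arrow $Z'\to\tau^-Z$, so $Z'\le\tau^-J$ and $\tau Z'\le J$. If $\tau Z'\notin\Sigma$, then $\tau Z'\le\tau J$, and $Z'\le J$ by (\ref{eq:cone}). In this case $Z'\in\Sigma$, since $Z\not\le\tau J$. Thus $Z'\in\Sigma\cup\tau^-\Sigma$. The same argument applies to $\tau\Sigma$. By Lemma \ref{lem:Slice}, the class $\Sub T$ is closed under predecessors in $\ind A$.

Finally, let $n=\dl(Y_0,J)$. Then $\tau^nY_t\le J$ for all $t$. Since $\bigcup_{0\le i<n}\tau^i\Sigma$ is finite, some $t$ satisfies $\tau^nY_t\le\tau^nJ$, and so $Y_t\le J$ by (\ref{eq:cone}). Thus $U$ is a predecessor of $J$ in $\ind A$, and $U\in\Sub T$. This contradicts $\Hom(DA,T)=0$.
\end{proof}

\subsection{Proof of the main theorem}

The last ingredient is a variant of the description of $\cL_A$ by single maps (compare with \cite{HRS,AC03}).

\begin{lemma}\label{lem:Split}
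The class $\cF=\{Y\mid\Hom(U,Y)=0\mbox{ for all }U\in\cU\}$ is closed under predecessors in $\ind A$.
\end{lemma}

\begin{proof}
Let $Y\in\cF$ be indecomposable and let $U\in\cU$. In an exact sequence $0\to U\to E\to Y\to0$, some indecomposable summand of $E$ lies in $\cU$. It maps to zero in $Y$, so it is a summand of $U$, and the sequence splits. Hence $\Ext^1(Y,U)=0$ for all $U\in\cU$. In particular $\tau Y\notin\cU$, so that $\Hom(U,\tau Y)\cong D\Ext^1(Y,U)=0$. The torsion-free class $\cF$ is thus closed under $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Intro}]
It is clear that (1) implies (2), and (2) says that $\cU\cap\tau^2\cV$ is finite, which gives (3).

A module $X\notin\cL_A\cup\cR_A$ has a predecessor $X'$ with $\tau X'\in\cU$ and a successor $X''$ with $\tau^-X''\in\cV$. It therefore lies on a path from an injective to a projective. So (4) implies (1).

Assume (3). By Theorem \ref{thm:F}, the algebra $A$ satisfies (F). Let $\Pi$ be the set of modules with a path in $\Gamma_A$ to a projective. Let $\Pi_0\subseteq\Pi$ consist of those which also receive a path in $\Gamma_A$ from an injective. By Proposition \ref{prop:Finite}, the set $\Pi_0$ is finite.

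We have $\Pi\setminus\Pi_0\subseteq\cF$. Indeed, let $I\to U\to Y$ be nonzero maps between indecomposables, with $I$ injective and $Y\in\Pi$. Proposition \ref{prop:Radical} and Lemma \ref{lem:Coray}(1) give a path in $\Gamma_A$ from $U$ to $Y$, and then one from $I$ to $U$. So $Y\in\Pi_0$.

Let $X_0\to X_1\to\cdots\to X_n$ be a path in $\ind A$ from an injective to a projective. By Lemma \ref{lem:Split}, no $X_i$ lies in $\cF$. We show by descending induction that $X_i\in\Pi$. Let $X_{i+1}\in\Pi$. If $\rad^\infty(X_i,X_{i+1})\ne0$, then Lemma \ref{lem:Coray}(2) shows that $X_i$ has nonzero maps to infinitely many modules of $\Pi$. One of these lies in $\cF$, and then so does $X_i$, a contradiction. Hence $X_i\in\Pi$ by Lemma \ref{lem:Coray}(1). We conclude that every $X_i$ lies in the finite set $\Pi_0$, which proves (4).
\end{proof}

Recall that a module $M$ is the \emph{middle of a short chain} if there is an $X\in\ind A$ with $\Hom(X,M)\ne0\ne\Hom(M,\tau X)$. By \cite{JMS}, an algebra is tilted if and only if it has a sincere module for which there is no such $X$.

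\begin{corollary}
A connected artin algebra $A$ is quasi-tilted or generalized double tilted if and only if almost all indecomposable modules have projective or injective dimension at most one. This is the case whenever $A$ has a faithful module $M$ which is the middle of a short chain for only finitely many $X\in\ind A$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:Intro} and the description of connected laura algebras in \cite{Sk03}, recalled in the introduction. A faithful module cogenerates $A$ and generates $DA$. So every $X$ with $\Hom(X,A)\ne0\ne\Hom(DA,\tau X)$ gives a short chain with middle $M$, and statement (3) of Theorem \ref{thm:Intro} holds with $c=1$.
\end{proof}

\end{document}
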